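\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Sph}{\mathbf S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\interior}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[The Converse to the Archimedes Sphere Theorem]
{A Short Proof of the Converse to the Archimedes Sphere Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghomi, Howard, and Lai recently proved that spheres are the only convex
surfaces in Euclidean $3$-space from which parallel slabs of one given
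width cut off equal areas. We give a short, self-contained proof of this
theorem. It requires no regularity theory for the surface, and replaces
the results from microlocal analysis and potential theory in the original
argument by Cauchy's integral formula and a computation of two moments.
The proof applies to any probability measure on the surface, and then
characterizes ellipsoids.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Archimedes \cite{archimedes}, all zones of a given height
on a sphere have the same area. Converses which use zones of every height
were found by Blaschke \cite{blaschke} and Stamm \cite{stamm}, and Ghomi
\cite{ghomi} asked whether one height $h$ is enough. Lai \cite{lai}
confirmed this for smooth surfaces whose zones have area $2\pi h$. Ghomi,
Howard, and Lai \cite{ghl} then treated all convex surfaces, and let the
area vary with the direction. Here we give a simpler proof of their
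theorem.

Let $K\subset\R^3$ be a compact convex set with interior points. Its
boundary $\Gamma$ is called a \emph{convex surface}. For $u\in\Sph^2$, put
$p(u)\coloneqq\max_{y\in K}\langle y,u\rangle$, and let $\width(\Gamma)$
be the minimum of $p(u)+p(-u)$. A Borel measure $\mu$ on $\Gamma$ has the
\emph{slab property} for $h>0$ if, for every $u\in\Sph^2$,
$$
\mu\{y\in\Gamma:t\le\langle y,u\rangle\le t+h\}
$$
is the same for all $t\in[-p(-u),p(u)-h]$. These are the values of $t$ for
which both planes bounding the slab meet $\Gamma$.

\begin{theorem}[Ghomi--Howard--Lai \cite{ghl}]\label{thm:sphere}
Let $\Gamma\subset\R^3$ be a convex surface and $0<h<\width(\Gamma)$. If
the area measure of $\Gamma$ has the slab property for $h$, then $\Gamma$
is a sphere.
\end{theorem}

Area plays a role only in the last lines of the proof. Let $\sigma$ be the
rotation invariant probability measure on $\Sph^2$. What we show is:

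\begin{theorem}\label{thm:ellipsoid}
Let $\Gamma\subset\R^3$ be a convex surface and $0<h<\width(\Gamma)$. If a
probability measure $\mu$ on $\Gamma$ has the slab property for $h$, then
an invertible affine map carries $\Sph^2$ to $\Gamma$ and $\sigma$ to
$\mu$.
\end{theorem}

The proof of Theorem~\ref{thm:sphere} in \cite{ghl} shows first, by
estimating areas of caps, that $\Gamma$ is strictly convex and
$\mathcal C^1$. It then obtains real analyticity of $\Gamma$ from the
correspondence of analytic wave front sets under the Radon transform,
Kashiwara's watermelon theorem, and a theorem of Boman \cite{boman22}. It
ends with the electrostatic characterization of spheres due to Mendez and
Reichel \cite{mr}. We quote none of these four results, and we need no
regularity of $\Gamma$ at any stage.

Our aim is to show that the height functions are uniformly distributed
with respect to $\mu$, since their means and variances then identify
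$\Gamma$ (Section~\ref{sec:uniform}). The slab property says that the
height distributions are restrictions of periodic measures. We collect
these measures in one holomorphic function $W$ on a convex domain in
$\CC^4$ (Section~\ref{sec:potential}). Then we show that $W$ continues
across the smooth part of the boundary, for otherwise $\Gamma$ would
contain a saddle shaped piece of a torus (Section~\ref{sec:singular}).
Finally we restrict $W$ to suitable lines, where it becomes an even
Fourier series with only positive frequencies. So it vanishes, which yields
the uniform distribution (Section~\ref{sec:proof}).

Several ideas come from the earlier proofs. Periodic continuation followed
by averaging over directions appears in \cite{ghl,lai}, and $W$ is a
complex version of the time periodic wave in \cite{lai}. The plan of
alternately rotating and translating a singular direction, and the torus
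which it produces, are from \cite[Sec.~5]{ghl}; we end that argument
differently, so that it works on any convex surface.
Lemma~\ref{lem:rotation} is a form of the watermelon theorem
\cite[Sec.~9.6]{hormander}. We prove it directly by sliding an analytic
disk, a classical method associated with Bochner's tube theorem, cf.\
\cite{komatsu}; see also \cite{dksu} for a related barrier argument.
Detecting singularities by holomorphic extension from a tube is standard
\cite[Sec.~8.4]{hormander}, as is the use of moments to recognize
ellipsoids \cite{abkvy,boman21}. Measures with uniformly distributed
heights were studied by Gardner \cite{gardner}.

\begin{note}
The paper \cite{ghl} also has results for nonconvex $\mathcal C^3$ surfaces
and for higher dimensions, which we do not revisit. The nonconvex case is
reduced there to Theorem~\ref{thm:sphere} by a separate argument, so it
too no longer depends on the four results listed above.
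\end{note}

\section{The Uniform Case}\label{sec:uniform}

From now on $\Gamma$, $h$, and $\mu$ are as in
Theorem~\ref{thm:ellipsoid}. For $u\in\Sph^2$, let the \emph{height
distribution} $\mu_u$ be the image of $\mu$ under
$y\mapsto\langle y,u\rangle$, and let $I_u\coloneqq(-p(-u),p(u))$. We use
the theorem of Archimedes in the form
\begin{equation}\label{eq:archimedes}
\int_{\Sph^2}\psi(\langle x,v\rangle)\,d\sigma(v)
=\frac12\int_{-1}^1\psi(|x|s)\,ds,
\end{equation}
where $x\in\R^3$ and $\psi$ is continuous.

\begin{proposition}\label{prop:uniform}
If $\mu_u$ is the uniform distribution on $I_u$ for almost every $u$, then
an invertible affine map carries $\Sph^2$ to $\Gamma$ and $\sigma$ to
$\mu$.
\end{proposition}

\begin{proof}
Move the centroid of $\mu$ to the origin. Computing the mean and variance
of $\mu_u$, we find that
$$
p(-u)=p(u),\qquad p(u)^2=3\int_\Gamma\langle y,u\rangle^2\,d\mu(y)
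$$
for almost every $u$, and so for all $u$ by continuity. Hence $p>0$, and
$p(u)=|Au|$ for a positive definite symmetric matrix $A$. This is the
support function of the image of the unit ball under $A$, so
$\Gamma=A(\Sph^2)$. Since $\langle Av,u\rangle=\langle Au,v\rangle$,
\eqref{eq:archimedes} shows that the height distributions of $A_*\sigma$
are also uniform on the intervals $I_u$. Thus the Fourier transforms of
$\mu$ and $A_*\sigma$ agree on almost every line through the origin, and
$\mu=A_*\sigma$.
\end{proof}

\section{Complex Potentials}\label{sec:potential}

In this section we attach two holomorphic functions to $\mu$. One is
periodic, while the other is given by an explicit integral over $\Gamma$.

\begin{lemma}\label{lem:periodic}
$\mu_u$ is concentrated on $I_u$, where it agrees with a unique
$h$-periodic measure $\widetilde\mu_u$ on $\R$.
\end{lemma}

\begin{proof}
Write $I_u=(a,b)$, and let $a\le s<t\le b-h$. The intervals $[t,t+h]$ and
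$[s,s+h]$ have equal measure, and so do their complements in $[s,t+h]$:
$$
\mu_u[s,t)=\mu_u(s+h,t+h].
$$
Letting $t\downarrow s$, or $s\uparrow t$, we see that $\mu_u$ has no atoms
in $[a,b-h)$ or in $(a+h,b]$. In particular it has none at $a$ or $b$, and
translation by $h$ carries $\mu_u|_{(a,b-h)}$ to $\mu_u|_{(a+h,b)}$. Since
$a+h<b$, we may, and must, take $\widetilde\mu_u$ to be the sum of the
translates of $\mu_u|_{(a,a+h]}$ by all integer multiples of $h$.
\end{proof}

By construction $\widetilde\mu_u$ depends measurably on $u$, and has mass
at most $1$ per period. By uniqueness, $\widetilde\mu_{-u}$ is the image of
$\widetilde\mu_u$ under $t\mapsto-t$. Extend $\langle\cdot,\cdot\rangle$
bilinearly to $\CC^3$, and write $z^2\coloneqq\langle z,z\rangle$. On the
open convex set
$$
\Omega\coloneqq\{(z,\tau)\in\CC^3\times\CC:\Im\tau>|\Im z|\}
$$
we define the \emph{potentials}
\begin{align*}
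U(z,\tau)&\coloneqq\int_{\Sph^2}\int_\R
\frac{d\mu_v(t)\,d\sigma(v)}{(\tau+\langle z,v\rangle-t)^2},\\
W(z,\tau)&\coloneqq\int_{\Sph^2}\int_\R
\frac{d\widetilde\mu_v(t)\,d\sigma(v)}{(\tau+\langle z,v\rangle-t)^2}.
\end{align*}
Both are holomorphic, because on each compact subset of $\Omega$ we have
\begin{equation}\label{eq:bound}
|\tau+\langle z,v\rangle-t|\ge c\,(1+|t|)
\end{equation}
for some $c>0$. By Lemma~\ref{lem:periodic}, $W(z,\tau+h)=W(z,\tau)$, and
\begin{equation}\label{eq:difference}
(W-U)(z,\tau)=\iint_E
\frac{d\widetilde\mu_v(t)\,d\sigma(v)}{(\tau+\langle z,v\rangle-t)^2},
\end{equation}
where $E$ is the closed set $\{(v,t)\in\Sph^2\times\R:t\notin I_v\}$.

\begin{lemma}\label{lem:average}
For $(z,\tau)\in\Omega$,
\begin{equation}\label{eq:U}
U(z,\tau)=\int_\Gamma\frac{d\mu(y)}{\tau^2-(y-z)^2}.
\end{equation}
\end{lemma}

\begin{proof}
When $z$ is real, \eqref{eq:archimedes} gives
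$$
(\tau^2-z^2)\int_{\Sph^2}\frac{d\sigma(v)}{(\tau+\langle z,v\rangle)^2}=1.
$$
By the identity theorem this holds throughout $\Omega$. Replace $z$ by
$z-y$, divide by the first factor, and integrate with respect to $\mu$.
\end{proof}

\section{Singular Directions}\label{sec:singular}

Let $f$ be holomorphic on an open convex set $D$. We say that $f$
\emph{extends at} $P\in\partial D$ if some holomorphic function on an open
ball $B$ centered at $P$ agrees with $f$ on $B\cap D$. As $B\cap D$ is
connected, agreement on a nonempty open subset of it is enough. The goal of
this section is:

\begin{proposition}\label{prop:extension}
$W$ extends at every point $(z,\tau)\in\partial\Omega$ with $\Im\tau>0$.
\end{proposition}

The points in question are exactly those of the form
\begin{equation}\label{eq:point}
(q-\tau u,\tau),\qquad q\in\R^3,\quad u\in\Sph^2,\quad\Im\tau>0.
\end{equation}
We call $u$ \emph{singular} at $q$ if, for at least one $\tau$, $U$ fails
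to extend at the point \eqref{eq:point}. We call $u$ \emph{transverse} at
$q$ if $\langle q,u\rangle\in I_u$, which is an open condition on $(q,u)$.
A \emph{normal} at $q\in\Gamma$ is a unit vector $n$ with
$\langle q,n\rangle=p(n)$. Every point $q\in\Gamma$ has at least one normal
$n$. Neither $n$ nor $-n$ is transverse at $q$, and $n$ is orthogonal at
$q$ to every differentiable curve in $\Gamma$ passing through $q$.

\begin{lemma}\label{lem:location}
If $u$ is singular at $q$, then $q\in\Gamma$.
\end{lemma}

\begin{proof}
At the point \eqref{eq:point}, the denominator in \eqref{eq:U} equals
$-|y-q|^2-2\tau\langle y-q,u\rangle$. Taking imaginary and then real parts,
we see that it vanishes only for $y=q$. So if $q\notin\Gamma$, the integral
in \eqref{eq:U} is holomorphic near that point.
\end{proof}

\begin{lemma}[Translation]\label{lem:translation}
If $u$ is transverse at $q$, then $W-U$ extends at $(q-\tau u,\tau)$
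whenever $\Im\tau>0$. If $u$ is transverse at both $q$ and $q+hu$, then it
is singular at both or at neither.
\end{lemma}

\begin{proof}
For $z=q-\tau u$ we have
$$
\tau+\langle z,v\rangle-t=\tau(1-\langle u,v\rangle)+\langle q,v\rangle-t.
$$
This vanishes only for $(v,t)=(u,\langle q,u\rangle)$, which is not in $E$.
Since $E$ is closed, \eqref{eq:bound} holds on $E$, uniformly in a
neighborhood of $(q-\tau u,\tau)$. So \eqref{eq:difference} provides the
extension. It follows that for transverse directions we may replace $U$ by
$W$ in the definition of singularity. The second assertion now follows from
the periodicity of $W$, because replacing $(q,\tau)$ by $(q+hu,\tau+h)$
translates the point \eqref{eq:point} by $(0,h)$.
\end{proof}

\begin{lemma}[Rotation]\label{lem:rotation}
Let $n$ be a normal at $q\in\Gamma$, and let $u\ne\pm n$ be singular at
$q$. Then all directions on the open great semicircle from $n$ to $-n$
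through $u$ are singular at $q$.
\end{lemma}

\begin{proof}
We may assume that $q=0$. Choose $\tau_0$, with $\Im\tau_0>0$, such that
$U$ does not extend at $(-\tau_0u,\tau_0)$, and put
$\kappa\coloneqq-1/(2\tau_0)$. Then $\Im\kappa>0$. We first pass to
coordinates in which the semicircle becomes a line, and then apply Cauchy's
formula along that line.

\emph{Step 1.}
The function
$$
\Phi(\xi,b)\coloneqq\int_\Gamma
\frac{d\mu(y)}{\kappa|y|^2-\langle\xi,y\rangle+b}
$$
is holomorphic on the open convex set $T\subset\CC^3\times\CC$ where the
denominator has positive imaginary part for every $y\in\Gamma$. The map
$\Psi(z,\tau)\coloneqq(2\kappa z,\kappa(z^2-\tau^2))$ is locally
biholomorphic where $\tau\ne0$, and by \eqref{eq:U},
$$
U=-\kappa\,\Phi\circ\Psi\quad\text{on }\Omega\cap\Psi^{-1}(T).
$$
For $\xi\in\R^3\setminus\{0\}$, let
$P_\xi\coloneqq(-\tau_0\xi,\tau_0|\xi|)$. This is a point of the form
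\eqref{eq:point}, with $q=0$ and direction $\xi/|\xi|$, and
$\Psi(P_\xi)=(\xi,0)\in\partial T$. For $r>0$, the point
$P_\xi+(0,ir)\in\Omega$ is mapped to $(\xi,ir|\xi|+\kappa r^2)\in T$. So
the open set $\Omega\cap\Psi^{-1}(T)$ meets every neighborhood of $P_\xi$.
Therefore $U$ extends at $P_\xi$ if and only if $\Phi$ extends at
$(\xi,0)$.

In particular $\Phi$ does not extend at $(u,0)$. The semicircle consists of
the directions of the vectors $u+sn$, $s\in\R$. So it suffices to show that
if $\Phi$ extends at $(u+sn,0)$ for some $s\ne0$, then it extends at
$(u,0)$.

\emph{Step 2.}
Suppose then that $\Phi$ is holomorphic on $T\cup B$, where $B$ is the ball
of radius $4\rho$ about $(u+sn,0)$. Put $C\coloneqq1/(4\Im\kappa)$. On
$\Gamma$ we have $0\le-\langle n,y\rangle\le|y|$ and
$(\Im\kappa)|y|^2-\delta|y|\ge-C\delta^2$. Hence, for any $\delta>0$,
\begin{equation}\label{eq:T}
(u+\lambda n,b)\in T
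\quad\text{if}\quad
\Im\lambda\ge-\delta\ \text{ and }\ \Im b>C\delta^2.
\end{equation}
Let $Q\coloneqq\{\lambda\in\CC:|\Re\lambda|\le|s|,\ 0\le\Im\lambda\le\rho\}$
and $G(\lambda)\coloneqq\varepsilon\cosh(\pi(\lambda+s)/\rho)$, where
$\varepsilon\in\R$ is chosen so that $\varepsilon s<0$ and $|G|\le\rho$ on
$Q$. We have
$$
\Im G(\alpha+i\beta)
=\varepsilon\sinh\frac{\pi(\alpha+s)}{\rho}\,\sin\frac{\pi\beta}{\rho}.
$$
Thus $G$ is real on the three sides of $Q$ other than $\Re\lambda=s$.
Moreover $\Im G(i\delta)/\delta$ has a negative limit as $\delta\to0$, so
we may fix $\delta\in(0,\rho)$ with $\Im G(i\delta)<-C\delta^2$. Consider
$$
J(\xi,b)\coloneqq\frac1{2\pi i}\oint_{\partial Q}
\Phi\bigl(\xi+(\lambda-i\delta)n,\;b+G(\lambda)-G(i\delta)\bigr)
\frac{d\lambda}{\lambda-i\delta}.
$$
Let $(\xi,b)=(u,ir)$ with $0\le r\le\rho$. By \eqref{eq:T}, the argument of
$\Phi$ lies in $T$ for every $\lambda\in Q$ with $r+\Im G(\lambda)\ge0$.
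This covers three sides of $Q$. On the fourth side the argument lies in
$B$, since its distance from the center is at most
$|\Im\lambda-\delta|+r+2\rho<4\rho$. Hence $J$ is holomorphic on a convex
open neighborhood $N$ of the segment from $(u,0)$ to $(u,i\rho)$.

When $r=\rho$, the argument of $\Phi$ lies in $T$ for all $\lambda\in Q$,
and this persists for $(\xi,b)$ near $(u,i\rho)$. There Cauchy's formula
gives $J=\Phi$. So $J=\Phi$ on the convex set $N\cap T$, and $\Phi$ extends
at $(u,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
It suffices to show that no direction is both singular and transverse at
the same point. Indeed, given $q$ and $u$, there is an integer $k$ such
that $u$ is transverse at $q+khu$, because $I_u$ is longer than $h$. Then
$U$ extends at $(q-\tau u,\tau+kh)$, and so does $W$ by
Lemma~\ref{lem:translation}. By periodicity, $W$ extends at
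$(q-\tau u,\tau)$.

Assume that $u$ is singular and transverse at $q$. Then $q\in\Gamma$ by
Lemma~\ref{lem:location}. Let $n$ be a normal at $q$, so that $u\ne\pm n$.
Parametrize the semicircle from $n$ to $-n$ through $u$ by arclength as
$u_\theta$, $0\le\theta\le\pi$, and let $w$ be a unit vector orthogonal to
its plane. The continuous function
$d(\theta)\coloneqq p(u_\theta)-\langle q,u_\theta\rangle$ vanishes at $0$
and is positive when $u_\theta=u$. So there is an open interval
$\Theta\subset(0,\pi)$ on which
$$
0<d(\theta)<\width(\Gamma)-h.
$$
For $\theta\in\Theta$, these inequalities show that $u_\theta$ is
transverse both at $q$ and at $q_\theta\coloneqq q-hu_\theta$. It is
singular at $q$ by Lemma~\ref{lem:rotation}, and hence at $q_\theta$ by
Lemma~\ref{lem:translation}. In particular $q_\theta\in\Gamma$. Now let
$$
v=v(\theta,\varphi)\coloneqq\cos\varphi\,u_\theta+\sin\varphi\,w,
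\qquad
F=F(\theta,\varphi)\coloneqq q_\theta+hv.
$$
For $\varphi=0$ we have $v=u_\theta$ and $F=q$. So, after shrinking
$\Theta$, there is $\varphi_0\in(0,\pi)$ such that $v$ is transverse at
$q_\theta$ and at $F$ for all $\theta\in\Theta$ and $|\varphi|<\varphi_0$.

Any normal $n_\theta$ at $q_\theta$ is orthogonal to the velocity
$-hu_\theta'$ of the curve $\theta\mapsto q_\theta$. Thus it lies on the
great circle $\varphi\mapsto v(\theta,\varphi)$. The arc
$|\varphi|<\varphi_0$ of this circle contains $u_\theta$, and avoids
$\pm n_\theta$ by transversality. So every $v$ on the arc is singular at
$q_\theta$ by Lemma~\ref{lem:rotation}, and hence at $F$ by
Lemma~\ref{lem:translation}. Therefore $F(\theta,\varphi)\in\Gamma$ for all
$\theta\in\Theta$ and $|\varphi|<\varphi_0$. But for $0<\varphi<\varphi_0$
the vectors
$$
\partial_\theta F=h(\cos\varphi-1)u_\theta',
\qquad
\partial_\varphi F=h(-\sin\varphi\,u_\theta+\cos\varphi\,w)
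$$
span $v^\perp$. So a normal at $F$ must be $v$ or $-v$, which is impossible
because $v$ is transverse at $F$.
\end{proof}

\section{Proofs of Theorems \ref{thm:sphere} and \ref{thm:ellipsoid}}
\label{sec:proof}

One more application of \eqref{eq:archimedes} takes us from the boundary
points in Proposition~\ref{prop:extension} to the real ones. The identity
which we use is Kirchhoff's formula for the wave equation, with an
imaginary radius.

\begin{lemma}\label{lem:real}
Let $x\in\interior(K)$. Then $f(\tau)\coloneqq W(x,\tau)$, defined for
$\Im\tau>0$, extends at every point of $\R$, and its extension near $0$ is
even.
\end{lemma}

\begin{proof}
The local extensions of $W$ in Proposition~\ref{prop:extension} fit
together. Indeed, if two balls centered on $\partial\Omega$ overlap, then
their intersection is convex, and it meets $\Omega$ because it contains a
point of the segment joining the centers. For $t\in\R$, the points
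$(x+i\omega,t+i)$, $\omega\in\Sph^2$, form a compact subset of
$\partial\Omega$ to which the proposition applies. Hence
$$
M(\tau)\coloneqq\int_{\Sph^2}W(x+i\omega,\tau+i)\,d\sigma(\omega),
\qquad\Im\tau>0,
$$
extends at every point of $\R$. Inserting the definition of $W$, and
integrating first in $\omega$ by \eqref{eq:archimedes}, we obtain
$M(\tau)=\frac12\int_0^2f(\tau+is)\,ds$. Differentiation gives
$$
f(\tau)=f(\tau+2i)-2iM'(\tau),
$$
so $f$ also extends at every point of $\R$.

Next, $f$ is the sum of the integrals \eqref{eq:U} and
\eqref{eq:difference} with $z=x$. Both are holomorphic on the disk
$|\tau|<\dist(x,\Gamma)$, since $|y-x|$ on $\Gamma$ and
$|t-\langle x,v\rangle|$ on $E$ are at least $\dist(x,\Gamma)$. The first
depends only on $\tau^2$, and the substitution $(v,t)\mapsto(-v,-t)$ shows
that the second is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}]
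After a dilation, $h=2\pi$. Let
$$
c_k(v)\coloneqq\int_{[0,2\pi)}e^{-ikt}\,d\widetilde\mu_v(t),
\qquad
V_k(x)\coloneqq\int_{\Sph^2}c_k(v)\,e^{ik\langle x,v\rangle}\,d\sigma(v).
$$
For $\Im\tau>0$ we have the classical expansion
$$
\sum_{m\in\mathbf Z}\frac1{(\tau-2\pi m)^2}
=\frac1{4\sin^2(\tau/2)}
=-\sum_{k\ge1}ke^{ik\tau}.
$$
Fix $x\in\interior(K)$. Summing over the periods in the definition of $W$,
we find that
$$
W(x,\tau)=g(e^{i\tau}),
\qquad\text{where}\quad
g(\zeta)\coloneqq-\sum_{k\ge1}kV_k(x)\zeta^k.
$$
By Lemma~\ref{lem:real}, the power series $g$ has no singular point on the
unit circle, so its radius of convergence exceeds $1$. By the same lemma,
$g(\zeta)=g(1/\zeta)$ near $\zeta=1$, and hence on an annulus about the
unit circle. Comparing Laurent coefficients gives $V_k(x)=0$ for all
$k\ge1$.

Thus the entire function $V_k$ vanishes on $\interior(K)$, and so on
$\R^3$. Up to a change of scale, $V_k$ is the Fourier transform of the
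measure $c_k\,d\sigma$. Consequently, for almost every $v$, we have
$c_k(v)=0$ for all $k\ge1$, and by conjugation for all $k\ne0$. For these
$v$, $\widetilde\mu_v$ is a multiple of Lebesgue measure, so $\mu_v$ is
uniform on $I_v$ by Lemma~\ref{lem:periodic}. Now
Proposition~\ref{prop:uniform} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Apply Theorem~\ref{thm:ellipsoid} to the normalized area measure. Then
$\Gamma$ is an ellipsoid, with semiaxes $a_1,a_2,a_3$, and the affine map
$\Sph^2\to\Gamma$ multiplies all areas by the same factor. So its Jacobian
is constant. At the points sent to the ends of the three axes, the Jacobian
equals $a_2a_3$, $a_1a_3$, and $a_1a_2$. Hence $a_1=a_2=a_3$.
\end{proof}

\end{document}
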